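\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\sL}{\mathsf L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\vol}{|\Lambda|}
\newcommand{\tg}{\tilde g}
\newcommand{\tn}{\tilde\nu}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Tricritical polymers above three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a continuous-time walk on $\Z^d$, $d\ge4$, with a weak three-body repulsion, a two-body coupling $g$, and a chemical potential $\nu$. We construct its tricritical point, and prove that on a large torus the susceptibility and expected length have the tricritical scaling of the complete graph. We then show that near this point the infinite-volume free energy and density are given by Landau theory, in the dense phase as well as the dilute phase. For $d\ge5$, the phase boundary has a jump in curvature at the tricritical point. On one side the transition is second order, and on the other side the density is discontinuous in the scaling limit. The infinite-volume results cover power-law steps of finite variance in all these dimensions, and nearest-neighbour steps for $d\ge13$. A supersymmetric renormalisation group analysis gives upper bounds in a complex magnetic field, and subharmonicity turns these into matching lower bounds.
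\end{abstract}

\section{The model and results}

\subsection{Introduction}

Excluded volume swells a long polymer, attraction between monomers contracts it, and the two effects balance at the theta point \cite{Genn79}. When the length is controlled by a chemical potential, the theta point is expected to be \emph{tricritical}: there the transition from the dilute to the dense phase changes from second order to first order. Landau theory describes its neighbourhood by the minimisation of a cubic polynomial in the density. This description is predicted to be correct in all dimensions $d>3$.

Bauerschmidt and Slade \cite{BS20} established this picture on the complete graph, with numerical input for their main example. With Lohmann \cite{BLS20}, they constructed a point on $\Z^3$ at which the two-point function has Gaussian decay. That paper conjectures the phase diagram for all $d\ge3$, and leaves open both the neighbourhood of the point and the dense phase. Golowich and Imbrie \cite{GI95} treated the dense phase of a purely repulsive walk on a hierarchical lattice. The results of \cite{Uelt02,HH19,BSW17} concern attraction that is dominated by repulsion, away from the theta point.

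In this paper we prove the Landau description on the Euclidean lattice, at weak coupling and up to the limitations listed after Theorem~\ref{thm:boundary}. There are two difficulties. Two parameters must be tuned exactly, in a model without correlation inequalities. Also, the supersymmetric representation of the walk is not a positive measure, and its continuous symmetry is broken in the dense phase, so it offers no direct lower bound on the free energy.

For the first difficulty we use a renormalisation group step, which we prove in full. Its framework is that of Brydges and Slade \cite{Bryd09,BS15}. Its recursively defined regulator follows an idea of \cite{ABKM}. We normalise the field so that the leading interaction appears marginal, as was done for the $|\varphi|^4$ model in \cite{MPS23}; see also Park's Euclidean results \cite{Park25}. For the second difficulty we introduce a complex magnetic field, and apply Jensen's formula on an analytic disc whose centre is in the dilute phase and whose boundary touches the dense phase. This gives a lower bound for a gas of very long chains, which we then join into one walk.

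\subsection{The model}

Let $d\ge4$. Let $J:\Z^d\to[0,\infty)$ be invariant under the lattice symmetries and positive on unit vectors, with $J(0)=0$ and $J(x)=O(|x|^{-d-2})$. We assume that $\mu(p)=\sum_xJ(x)(1-\cos p\cdot x)$ is smooth away from $0$ on $(\R/2\pi\Z)^d$, and that for some $\sigma>0$ and $\kappa_0\in(0,1]$,
\begin{equation}\label{e:symbol}
|\partial_p^\beta(\mu(p)-\sigma|p|^2)|\le C_\beta|p|^{2+\kappa_0-|\beta|}\qquad(0<|p|\le1,\ \text{all }\beta).
\end{equation}
Examples are the nearest-neighbour walk, finite-range walks, and $J(x)=|x|^{-d-\alpha}$ with $\alpha>2$.

Let $\Lambda$ be the discrete torus of side $N$, a power of $3$. Let $E_0$ be expectation for the continuous-time walk on $\Lambda$ with jump rates $J$, started at $0$, and let $L_{T,x}$ be its local time at $x$ up to time $T$. For fixed $\lambda>0$ and $g,\nu\in\R$, let
\begin{equation}
U_0(t)=\lambda t^3+gt^2+\nu t,\qquad
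\chi_N=\int_0^\infty E_0\big(e^{-\sum_xU_0(L_{T,x})}\big)\,dT,\qquad
\Ex L=-\partial_\nu\log\chi_N .
\end{equation}
We call $\chi_N$ the \emph{susceptibility} and $\Ex L$ the \emph{expected length}. With $\chi_\infty$ the susceptibility of the walk on $\Z^d$, the \emph{phase boundary} and the \emph{free energy} are
\begin{equation}
\nu_c(g)=\inf\{\nu:\chi_\infty<\infty\},\qquad F(g,\nu)=\lim_{N\to\infty}\vol^{-1}\log\chi_N .
\end{equation}
Proposition~\ref{prop:F} shows that $F$ exists and is positive exactly when $\nu<\nu_c(g)$. The \emph{density} $\rho$ is any limit point of $\Ex L/\vol$. By convexity, it lies between the one-sided $\nu$-derivatives of $-F$.

\subsection{Results}

In all three theorems, $\lambda$ is fixed and sufficiently small depending on $d$ and $J$. The statements use the scaling variables and Landau polynomial
\begin{equation}\label{e:f}
\tg=g-g_*,\qquad \tn=\nu-\nu_*-c_1\tg-c_2\tg^2,\qquad f(t)=\tn t+a_2\tg t^2+a_3t^3 .
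\end{equation}

\begin{theorem}\label{thm:torus}
Let $d\ge4$. There are $g_*,\nu_*,c_1,c_2\in\R$ and $a,a_2,a_3>0$ such that, as $N\to\infty$, uniformly for $\tg=O(\vol^{-1/3})$ and $\tn=O(\vol^{-2/3})$,
\begin{equation}
\chi_N\sim\frac{\vol}{a}\int_0^\infty e^{-\vol f(t)}dt,\qquad
\Ex L\sim\vol\,\frac{\int_0^\infty t\,e^{-\vol f(t)}dt}{\int_0^\infty e^{-\vol f(t)}dt}.
\end{equation}
The numbers $a$, $a_2$ and $a_3/\lambda$ tend to $1$ as $\lambda\downarrow0$.
\end{theorem}

In particular, $\Ex L\sim\frac{\Gamma(2/3)}{\Gamma(1/3)}a_3^{-1/3}\vol^{2/3}$ at $(g_*,\nu_*)$, as on the complete graph. For the infinite-volume results we assume that
\begin{equation}\label{e:C}
d\ge13,\qquad\text{or}\qquad J(x)\ge c_\kappa e^{-|x|^\kappa}\ \ (x\ne0)\ \text{ for every }\kappa>0\text{, with }c_\kappa>0 .
\end{equation}

\begin{theorem}\label{thm:landau}
Let $d\ge4$ and assume \eqref{e:C}. As $(g,\nu)\to(g_*,\nu_*)$,
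\begin{equation}\label{e:landau}
F(g,\nu)=-\min_{t\ge0}f(t)+o\big(|\tg|^3+|\tn|^{3/2}\big).
\end{equation}
If $\tg/m\to\gamma$ and $\tn/m^2\to s$ as $m\downarrow0$, and $st+a_2\gamma t^2+a_3t^3$ has a unique minimiser $t_0$ on $[0,\infty)$, then $\rho/m\to t_0$. In particular, $\nu_*=\nu_c(g_*)$ and
\begin{equation}
\rho(g_*,\nu)\sim\Big(\frac{\nu_*-\nu}{3a_3}\Big)^{1/2}\qquad(\nu\uparrow\nu_*).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:boundary}
Let $d\ge5$ and assume \eqref{e:C}.

\smallskip\noindent(i) The phase boundary is differentiable, but not twice differentiable, at $g_*$. More precisely,
\begin{equation}
\nu_c(g)=\nu_*+c_1\tg+c_2\tg^2+\frac{a_2^2}{4a_3}\,\tg^2\,1_{\tg<0}+o(\tg^2).
\end{equation}
(ii) For every sufficiently small $\tg>0$ the transition is second order: there is $B(g)\asymp1/\tg$ such that $\rho\sim B(g)(\nu_c(g)-\nu)$ as $\nu\uparrow\nu_c(g)$.

\smallskip\noindent(iii) For $g<g_*$ the rescaled density is discontinuous: $\rho=0$ for $\nu>\nu_c(g)$, whereas
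\begin{equation}\label{e:jump}
\lim_{s\downarrow0}\,\lim_{g\uparrow g_*}\frac{\rho(g,\nu_c(g)-s\tg^2)}{|\tg|}=\frac{a_2}{2a_3}>0 .
\end{equation}
\end{theorem}

Since $\nu_c(g)$ is the free energy per unit length of a single long polymer on $\Z^d$, part (i) is the collapse transition, with the predicted jump in specific heat.

These results fall short of the full conjecture in three respects, apart from the smallness of $\lambda$. We do not exchange the limits in \eqref{e:jump}, so for fixed $g<g_*$ we locate the rise of the density within a window of width $o(\tg^2)$ but do not prove a literal jump. For finite-range walks with $4\le d\le12$, we obtain Theorem~\ref{thm:torus} and only the upper bound in \eqref{e:landau}. Finally, Theorem~\ref{thm:boundary} omits $d=4$, where (ii) should acquire a logarithmic correction.

Section~\ref{sec:chains} relates the walk to a gas of chains and to a superintegral. Section~\ref{sec:rg} contains the renormalisation group step, and Section~\ref{sec:laplace} evaluates the integral that remains after many steps. The theorems are proved in Section~\ref{sec:proofs}.

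\section{Integral representation}\label{sec:chains}

In this section we introduce the gas of chains, show that a sparse gas has nearly the free energy of one walk, and write its partition function as a Gaussian superintegral.

\subsection{Joining chains}

In this subsection $N$ is arbitrary, and constants may depend on $\lambda$ but are uniform for bounded $(g,\nu)$. Let $\cZ_m$ be the partition function of $m$ labelled walks, with starting points summed, durations integrated, and weight $e^{-\sum_xU_0(L_x)}$, where $L_x$ is their total local time. Thus $\cZ_0=1$ and $\cZ_1=\vol\chi_N$.

Let $|J|=\sum_xJ(x)$. After integration over holding times, a tuple of paths with $n_x$ visits to $x$ has weight $\prod J(\text{steps})\prod_xw(n_x)$. Here steps are recorded as vectors in $\Z^d$, $w(0)=1$, and $w(n)=\int_0^\infty\frac{t^{n-1}}{(n-1)!}e^{-|J|t-U_0(t)}dt$. We have
\begin{equation}\label{e:w}
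w(n)\le C(8|J|)^{-n},\qquad \frac{c}{n+1}\le\frac{w(n+1)}{w(n)}\le C .
\end{equation}
The first bound follows from $U_0(t)\ge7|J|t-C$. For the second, $nw(n+1)/w(n)$ is a ratio of consecutive moments. It increases with $n$ by the Cauchy--Schwarz inequality, and it is $O(n^{1/2})$ by integration by parts.

Let $Y_N$ be the total weight of single paths in $\Z^d$ that stay in the box $[0,N)^d$. Then $1\le Y_N\le\cZ_1$ for large $N$. We call $\kappa\in(0,1)$ \emph{allowed} if $\kappa>1/d$, or if the second alternative in \eqref{e:C} holds.

\begin{lemma}\label{lem:join}
For allowed $\kappa$, for $0<\vartheta\le\frac13$, and for $N\ge N_0(\vartheta)$,
\begin{equation}
\sum_{m\le\vartheta\vol}\frac{\cZ_m}{m!}\le e^{C\vartheta^{1-\kappa}\vol}\,Y_N .
\end{equation}
\end{lemma}

\begin{proof}
Call a step \emph{long} if its length is at least $N^{d/(d+1)}$. For large $N$, the long steps have total rate at most $|J|/N$, and those between two given sites of $\Lambda$ have total rate at most $1/\vol$. By \eqref{e:w}, the sum $\sum_m\cZ_m/m!$ remains at most $e^{C\vol}$ if we insert a factor $2$ per visit and a factor $N$ per long step. We may therefore discard tuples with more than $C_1\vol$ visits or more than $\vartheta\vol$ long steps.

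By averaging, some translate of a remaining tuple has at most $C\vol N^{-1/(d+1)}$ short steps that wrap around the box. Delete these and all long steps. This leaves $m'\le3\vartheta\vol$ paths in the box, with the same visit numbers. The original is determined by the translation, the ordered $m'$-tuple, and the deleted steps. In the bound $m'!/m!\le\vol^{m'-m}$, the factors from long steps are cancelled by their rates, and the others contribute $e^{o(\vol)}$. At a cost $e^{C\vartheta\vol}$, we may thus assume that all paths lie in the box.

For some $\kappa'<\kappa$, the endpoints of the paths lie on a tree in the box, of degree at most $2d$, whose edges $e$ satisfy $\sum_e(1+|\log J(e)|)\le C\vartheta^{1-\kappa'}\vol$. To achieve $\kappa'=1/d$, divide the box into cells of side about $\vartheta^{-1/d}$. Use lattice paths to connect each endpoint to a corner of its cell and to connect neighbouring corners, and take a spanning tree. Under the second alternative in \eqref{e:C}, order the endpoints along a Hamiltonian path of the box and connect consecutive sites by single steps. Their lengths sum to at most $\vol$, so concavity gives the bound for any $\kappa'>0$.

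Take each tree edge once or twice so that, with each path regarded as one edge, all degrees are even. An Euler circuit is then a single path containing every given path, forwards or backwards. The visit numbers increase by at most $2d+1$, and only on the tree, and their total decrease is at most $2m'$. By \eqref{e:w} and concavity of the logarithm, the weight decreases by a factor of at most $\exp(C\vartheta^{1-\kappa'}\log(1/\vartheta)\vol)$. Up to its $m'!$ orderings, the tuple is recovered by marking $2m'$ times and $m'$ orientations. There are at most $\exp(C\vartheta\log(1/\vartheta)\vol)$ markings.
\end{proof}

\begin{prop}\label{prop:F}
The limit $F$ exists, is convex and nonnegative, and equals $\lim\vol^{-1}\log Y_N$. It vanishes for $\nu\ge\nu_c(g)$. If $0<s\le1$ and $\nu+s<\nu_c(g)$, then $F(g,\nu)\ge cs^2$.
\end{prop}

\begin{proof}
With $m=\lfloor N/N'\rfloor^d$, disjoint boxes give $Y_{N'}^m\le\cZ_m/m!$. Lemma~\ref{lem:join} with $\vartheta=N'^{-d}$ then shows that $\vol^{-1}\log Y_N$ converges, and that $\vol^{-1}\log\cZ_1$ has the same limit. Convexity follows from H\"older's inequality. Since $Y_N\le\vol\chi_\infty$, we have $F=0$ for $\nu>\nu_c(g)$, and at $\nu_c(g)$ by continuity.

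Suppose that $\chi_\infty(g,\nu+s)=\infty$. For arbitrarily large $T$, the walks from $0$ with duration in $[T,T+1]$ then have weight at least $3e^{sT/2}$ at parameter $\nu$. Since $U_0(t)\ge t^2-Ct$, those with $\sum_xL_x^2>2CT$ have weight at most $1$. Remove them, restrict to a bounded region that retains weight $e^{sT/2}$, and normalise. Place $m=\lfloor r\vol/T\rfloor$ independent samples at independent uniform points of $\Lambda$, where $r\le1$. Their mean mutual interaction is at most $Cr^2\vol$, so Jensen's inequality gives $\cZ_m/m!\ge\exp(msT/2-Cr^2\vol)$. We apply Lemma~\ref{lem:join}, let $N\to\infty$ and then $T\to\infty$, and take $r$ to be a small multiple of $s$.
\end{proof}

\subsection{Supersymmetry}

We use superfields $\Phi=(\phi,\bar\phi,\psi,\bar\psi)$, forms, the superintegral $\int D\Phi$, and the supersymmetry generator $Q$ as in \cite[Section~2]{BS20}. Let $\tau_x=\phi_x\bar\phi_x+\psi_x\bar\psi_x$, and identify convolution operators with their symbols. For complex $H$ and $\nu$,
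\begin{equation}\label{e:ZH}
\cZ(H):=\sum_{m\ge0}\frac{H^{2m}}{m!}\cZ_m=\int D\Phi\,e^{-(\Phi,\mu\Phi)-\sum_xU_0(\tau_x)+H\sum_x(\phi_x+\bar\phi_x)}.
\end{equation}
Indeed, if $U_0(t)$ is replaced at $x$ by $v_xt$ with $\Re v_x=1$, both sides equal $\exp(H^2\sum_{x,y}(\mu+v)^{-1}_{xy})$. The general case follows by Fourier inversion of a Schwartz extension of $e^{t-U_0(t)}$. By positivity, $|\cZ(H)|$ is at most its value at $(\Re\nu,|H|)$.

We write $\Ex_\Sigma$ for the Gaussian superexpectation with covariance $\Sigma$, acting on a fluctuation superfield $\zeta$, and set $\theta G=G(\Phi+\zeta)$. In estimates, $\zeta$ also denotes the boson component. A form is \emph{invariant} if it is even, is annihilated by $Q$, and is fixed by $(\phi,\bar\phi,\psi,\bar\psi)\mapsto(\bar\phi,\phi,\bar\psi,-\psi)$. We need three standard facts about a smooth invariant form $G$.
\begin{itemize}
\item[(S1)] If $G$ and its derivatives are integrable, then $\Ex_\Sigma\theta G$ is invariant and $\Ex_\Sigma G=G(0)$; see \cite[Section~11.4]{BBS19}.
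\item[(S2)] On constant superfields, $G$ is a function of $\tau$; see \cite[Section~2.4]{BS20}.
\item[(S3)] The Taylor series of $G$ at $0$ has only even degrees, since $Q^2$ generates phase rotations. By direct computation, its quadratic part is $\sum a_{xy}(\phi_x\bar\phi_y+\psi_x\bar\psi_y)$ with $a_{xy}=a_{yx}$.
\end{itemize}

\subsection{Covariance decomposition}

The next lemma uses the polynomial method of \cite{Baue13}, with lower bounds as in \cite{Buch18}. We will apply it to $\mu$ minus a small real symmetric trigonometric polynomial of bounded degree that vanishes at $0$. Its bounds are uniform in this perturbation, and its construction is continuous in it.

\begin{lemma}\label{lem:frd}
There is $\sL_0$ and there are real symmetric trigonometric polynomials $\Gamma_R$, for $R=1$ and $R\ge\sL_0$, such that $\Gamma_1=0$, the kernel of $\Gamma_R$ has range less than $R/2$, and
\begin{equation}\label{e:frd}
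\Sigma_R:=\frac1\mu-\Gamma_R\asymp|p|^{-2}(1+R|p|)^{-6d},\qquad|\Gamma_R|\le CR^2,\qquad\Gamma_{R'}\ge\Gamma_R\quad(R'\ge\sL_0R).
\end{equation}
\end{lemma}

\begin{proof}
Write $\mu_0(p)=2\sum_i(1-\cos p_i)=4d\sin^2t$ with $t\in[0,\pi/2]$. With $n=\lfloor R/24d\rfloor$, let
\[
f_R=\Big(\frac1n\sum_{m=n}^{2n-1}\frac{\sin^2mt}{m^2\sin^2t}\Big)^{3d}.
\]
This is a polynomial in $\mu_0$ of degree less than $R/4$. It obeys $f_R\asymp(1+R|p|)^{-6d}$ and $1-f_R\asymp\min(1,R^2|p|^2)$.

By \eqref{e:symbol}, the kernel $r$ of $1/\mu-1/(\sigma\mu_0)$ obeys $|\nabla^\beta r(x)|\le C_\beta(1+|x|)^{2-d-\kappa_0-|\beta|}$. Split $r$ with a smooth symmetric cutoff at scale $R/4$. The inner part has symbol $O(R^{2-\kappa_0})$. Summation by parts on dyadic shells bounds the symbol of the outer part by $CR^{-\kappa_0}|p|^{-2}(1+R|p|)^{-6d}$. Let $\Gamma_R$ be $(1-f_R)/(\sigma\mu_0)$ plus the inner part. The first two claims follow. For the third, fix $C_1$ large and then $\sL_0$ large. If $R'|p|\ge C_1$ then $\Sigma_{R'}\le\Sigma_R$. Otherwise $\Gamma_{R'}\ge cR'^2\ge\Gamma_R$.
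\end{proof}

On $\Lambda$, we use $\Sigma_R$ as a covariance on the nonzero modes only.

\section{The renormalisation group step}\label{sec:rg}

In this section, constants $C$ depend only on $d$ and $J$, unless other dependence is shown by a subscript.

\subsection{Scales and norms}

A \emph{scale} is a triple $(R,h,k)$ with $k\le h$. It specifies a length, a size for the field, and a size for its gradients. The first scale has $R=1$. Given a large power $\sL$ of $3$ and $q\in\{1,2,3\}$, the next scale is
\begin{equation}\label{e:scales}
R_+=\sL R,\qquad h_+=\sL^{-d/2q}h,\qquad k_+=\sL^{1-d/2\pm1/5}k,
\end{equation}
with the upper sign for $q=2,3$ and the lower sign for $q=1$. The choices of $\sL$ and $q$ may vary from step to step. We set
\begin{equation}
\omega=R^{1-d/2}/h,\qquad\eta=R^{1-d/2}/k,\qquad\Sigma_+=\Gamma_{R_+}-\Gamma_R .
\end{equation}
We always assume that the sum of $\eta^2$ over all scales is sufficiently small. By \eqref{e:frd}, under $\Sigma_+$ or $\Sigma_R$, the variance of $R^{|\beta|}\nabla^\beta\zeta_x$ is at most $CR^{2-d}$ for $|\beta|\le2d+1$. Here $\nabla$ denotes forward differences.

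\emph{Blocks} are the cubes of side $R$ centred on $R\Z^d$. A \emph{region} $X$ is a union of blocks, and $|X|$ is their number. Blocks that touch, even at a corner, are connected. The \emph{variables} of $X$ are the components of
\[
\Phi_x/h,\qquad R^{|\beta|}\nabla^\beta\Phi_x/k\quad(1\le|\beta|\le d+1),
\]
for $x$ within sup-distance $d$ of $X$. The latter are \emph{gradient variables}.

The Taylor series of a real-analytic form $G$ about a boson field $\phi$ can be written in many ways as a series of monomials in these variables. We define $\|G\|_{X,\phi,r}$ to be the infimum of $\sum|\text{coefficient}|\,r^{\text{degree}}$ over all of them. We omit $r$ when $r=1$, and mark next-scale quantities by $+$. The norm is submultiplicative and decreasing in $X$, and has the following properties.
\begin{itemize}
\item[(N1)] If all variables are at most $D$ in modulus at $\phi$, then $\|G\|_{X,\phi}\le\|G\|_{X,0,1+D}$.
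\item[(N2)] Each variable is $\sL^{-\Delta}$ times the corresponding next-scale variable. Its \emph{dimension} $\Delta$ is $d/2q\ge d/6$ for $\Phi_x/h$, and is at least $d/2-6/5+|\beta|$ for a gradient variable. In particular, $\|G\|^+_{X,\phi}\le\|G\|_{X,\phi,1/2}$.
\item[(N3)] If $G$ also depends on fluctuation fermions, we give their undifferentiated and gradient variables the weights $C\omega$ and $C\eta$ in place of $r$. By Gram's inequality, integration over these fermions does not increase the norm. Also, $\|\theta G\|_{X,\phi,1/2}\le\|G\|_{X,\phi+\zeta}$.
\end{itemize}

For a block $b$ with centre $c$, let
\begin{equation}
m_b(\phi)=\frac{|\phi_c|}{h},\qquad S_b(\phi)=\frac1{k^2R^d}\sum_{1\le|\beta|\le2d+1}R^{2|\beta|}\sum_{\operatorname{dist}(x,b)\le d}|\nabla^\beta\phi_x|^2 .
\end{equation}
Let $m_X,S_X$ be the sums over $b\subset X$. By the discrete Sobolev inequality, the gradient variables of $b$, and $\big||\phi_x|/h-m_b\big|$, are at most $CS_b^{1/2}$. Let $\|\zeta\|_\Sigma^2=(\bar\zeta,\Sigma^{-1}\zeta)$, which is infinite off the range of $\Sigma$. We define quadratic forms by $G_X=S_X$ at the first scale, and then
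\begin{equation}
G_X^\sharp(\phi)=\sup_\zeta\big(G_X(\phi+\zeta)-\tfrac12\|\zeta\|_{\Sigma_+}^2\big),\qquad G^+_X=G_X^\sharp+S_X^+ .
\end{equation}

\begin{lemma}\label{lem:G}
The form $G_X-S_X$ is nonnegative, increasing in $X$, and additive over regions that do not touch. For $0\le t\le1$,
\begin{equation}\label{e:G}
\Ex_{\Sigma_+}e^{2G_X(\phi+\zeta)}\le e^{4|X|+2G_X^\sharp(\phi)},\qquad
\Ex_{\Sigma_R}e^{2G_X(\zeta)+tS_\Lambda(\zeta)}\le e^{4|X|+2t\vol/R^d}.
\end{equation}
\end{lemma}

\begin{proof}
At the $j$th scale, $G_X(\phi)$ is the supremum over $\zeta_1,\dots,\zeta_j$ of
\[
\sum_{i\le j}S^{(i)}_X(\phi+\zeta_{i+1}+\dots+\zeta_j)-\frac12\sum_{l\le j}\|\zeta_l\|^2,
\]
where $\|\zeta_l\|$ refers to the covariance of step $l$. The first assertions follow, with additivity a consequence of the finite range.

By \eqref{e:frd}, $S_\Lambda^{(i)}\le C\eta_i^2\|\cdot\|^2_{\Sigma_{R_i}}$, and on nonzero modes $\Sigma_{R_i}$ dominates the sum of the later covariances. Hence $S^{(i)}_\Lambda(\zeta_{i+1}+\dots+\zeta_j)\le C\eta_i^2\sum_l\|\zeta_l\|^2$. Since $\sum\eta_i^2$ is small,
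\[
G_X\le2\sum_{i\le j}S_X^{(i)}\le C\Big(\sum_{i\le j}\eta_i^2\Big)\eta_j^{-2}S^{(j)}_X .
\]
Thus $G_X\le\frac18\|\cdot\|_\Sigma^2$ and $\Ex_\Sigma G_X\le|X|$ for both covariances. The Gaussian integrals now give \eqref{e:G}, because $-\log(1-x)\le2x$ for $0\le x\le\frac12$.
\end{proof}

\subsection{Effective potential and remainder}

Let $\partial^\beta$ be the centred difference operator of order $\beta$. In direction $i$ it consists of $\lfloor\beta_i/2\rfloor$ second differences, and one symmetric first difference if $\beta_i$ is odd. A \emph{potential} is an invariant, lattice-symmetric expression
\begin{equation}
V_x=U(\tau_x)+\sum_{\substack{\beta,\beta'\ne0\\|\beta|+|\beta'|\le d}}z_{\beta\beta'}\big(\partial^\beta\phi_x\,\partial^{\beta'}\bar\phi_x+\partial^\beta\psi_x\,\partial^{\beta'}\bar\psi_x\big),\qquad U(t)=\sum_{i=1}^3u_it^i .
\end{equation}
Its \emph{dimensionless coefficients} are $\hat u_i=R^dh^{2i}u_i$ and $\hat z_{\beta\beta'}=R^{d-|\beta|-|\beta'|}k^2z_{\beta\beta'}$. We call $\hat U(t)=\sum\hat u_it^i$ \emph{$(M,q)$-stable} if all $|\hat u_i|\le M$ and
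\begin{equation}\label{e:stable}
\Re\hat U(t)\ge M^{-1}\Big(t^q+\sum_i|\hat u_i|t^i\Big)-M\qquad(t\ge0).
\end{equation}
Small changes of the $\hat u_i$ with $i\le q$ leave $\hat U$ $(2M,q)$-stable. For stable $\hat U$ and small $\hat z$,
\begin{equation}\label{e:I}
\|e^{-V_x}\|_{b,\phi}\le\exp\big(R^{-d}(C_M-2m_b+\tfrac18S_b)\big)\qquad(x\in b).
\end{equation}
Indeed, with $t=|\phi_x/h|^2$, the logarithm of the left-hand side is at most $R^{-d}$ times
\[
-\Re\hat U(t)+C\sum_i|\hat u_i|(1+t)^{i-1/2}+C|\hat z|(1+S_b)\le C_M-2t^{1/2}+\tfrac1{16}S_b,
\]
and $t^{1/2}\ge m_b-CS_b^{1/2}$.

Let $V(X)=\sum_{x\in X}V_x$ and $I(X)=e^{-V(X)}$. A \emph{remainder} $K$ assigns to each connected region $Y$ an invariant form $K(Y)$. This form vanishes at $\Phi=0$, depends only on fields within distance $d$ of $Y$, and is covariant under lattice symmetries that preserve the blocks. We define
\begin{equation}\label{e:IK}
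Z=\sum_XI(\Lambda\setminus X)\prod_{\text{components $Y$ of $X$}}K(Y),\qquad
\|K\|=\sup_{Y,\phi}A^{|Y|}e^{m_Y(\phi)-G_Y(\phi)}\|K(Y)\|_{Y,\phi}.
\end{equation}
Here $A=A(d,J)$ is so large that all sums $\sum_{Y\supset b}(C/A)^{|Y|}$ over connected regions that occur below are at most $1$.

\begin{prop}\label{prop:step}
Given $M$, let $\sL$ be sufficiently large, and let $N\ge9R_+$. Suppose that $\hat U$ is $(M,q)$-stable, and that $\epsilon=\|K\|$, $\eta$ and $|\hat z|$ are sufficiently small depending on $M,\sL$. There is a potential $V_+=V+W$, in which $u_i$ is unchanged for $i>q$, such that the dimensionless coefficients of $W$ are at most $C_M\epsilon$ and the following holds. If $V_+$ is $(M,q)$-stable at the next scale, then $\Ex_{\Sigma_+}\theta Z$ has the form \eqref{e:IK} at the next scale, with potential $V_+$ and with
\begin{equation}\label{e:step}
\|K_+\|^+\le\sL^{1/2-d/3}\epsilon+C_{M,\sL}(\omega+\eta|\hat z|).
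\end{equation}
\end{prop}

\subsection{Proof of Proposition~\ref{prop:step}}

We write $b$ for blocks, $B$ for next-scale blocks, and $\Ex=\Ex_{\Sigma_+}$. Let $D$ be a small power of $\sL$, with exponent depending only on $d$. A connected region is \emph{small} if it has at most $D$ blocks.

\subsubsection{Choice of $V_+$}

Let
\[
T_b=\sum_{\text{small }Y\supset b}|Y|^{-1}e^{V(Y)}\,\Ex\theta K(Y).
\]
For $r=r(M)$ small we have $\|e^{V(Y)}\|_{Y,0,r}\le2^{|Y|}$. By (N3) and \eqref{e:G}, the term indexed by $Y$ then has norm $\|\cdot\|_{Y,0,r}$ at most $\epsilon(C/A)^{|Y|}$. We cancel the leading terms of $T_b$ by $W$ and by the divergence of a current:
\begin{align}
E_b&=T_b+W(b)+\sum_{i=1}^d\big(P_i(b+Re_i)-P_i(b-Re_i)\big),\\
P_i(b)&=\sum_{\beta:\beta_i>0}\mathsf p_\beta\big(\Phi_c/h\,;\,R^{|\beta|-1}\partial^{\beta-e_i}\Phi_c/k\big).
\end{align}
Here $c$ is the centre of $b$, and $\beta$ has even components with $|\beta|\le d$. The polynomial $\mathsf p_\beta(\Xi;\Theta)$ is linear in the supervariable $\Theta$, and has terms of degrees $1$ and $3$ in the supervariable $\Xi$.

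Evaluate $E_b$ on the polynomial superfield $h\Xi+k\sum_{1\le|\beta|\le d}((x-c)/R)^\beta\Theta_\beta$. We require that its Taylor series contain no terms
\begin{itemize}
\item[(a)] in $\Xi$ alone, of degree at most $2q$;
\item[(b)] of degree $1$ or $3$ in $\Xi$ and of total degree $1$ in the $\Theta_\beta$;
\item[(c)] of the form $\Theta_\beta\Theta_{\beta'}$ with $|\beta|+|\beta'|\le d$.
\end{itemize}
The corresponding coefficients of $T_b$ are at most $C_M\epsilon$. By (S1) and (S2), condition (a) is achieved by a unique choice of the coefficients $u_1,\dots,u_q$ of $W$. In (b), terms for which $\beta$ has an odd component vanish by reflection symmetry. The other equations are triangular in the $\mathsf p_\beta$, with diagonal entries $2\beta!\,\#\{i:\beta_i>0\}$. By (S3), condition (c) is a triangular system for the coefficients $\hat z_{\beta\beta'}$ of $W$, with diagonal entries $\beta!\beta'!$.

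No choice affects an earlier condition. All other entries of these systems are bounded, since $k\le h$. The solution is therefore at most $C_M\epsilon$, and by uniqueness it has the required symmetries.

\subsubsection{Contraction}

Let $b\subset B$, and let $B^*$ be the cube of $3^d$ next-scale blocks around $B$. We claim that
\begin{equation}\label{e:contract}
\|E_b\|^+_{B^*,0,2D}\le C_M\,\epsilon\,\sL^{-4d/3+9/20}.
\end{equation}
The Taylor series of $E_b$ has a representation, in variables located within distance $CDR$ of $c$, whose coefficients of degree $n$ have absolute sum at most $C_M\epsilon r^{-n}$. Apply the discrete Taylor formula at $c$ to each variable. The result is a combination of variables at $c$ of order at most $d$, and of variables in $B^*$ of order $d+1$, with absolute sum of coefficients at most $CD^{d+1}$.

After this substitution, the coefficients of monomials with no variable of order $d+1$ are determined by evaluation on polynomial superfields. Those of types (a)--(c) therefore vanish. By (S3) and (N2), each remaining monomial has total dimension bounded below as follows:
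\begin{center}
\begin{tabular}{ll}
no gradient variable, degree at least $2q+2$: & $4d/3$,\\
one gradient variable, degree at least $6$: & $4d/3-1/5$,\\
at least two gradient variables, degree at least $4$: & $4d/3-2/5$,\\
total order of derivatives at least $d+1$: & $4d/3$.
\end{tabular}
\end{center}
For a monomial of degree $n$ and dimension $\Delta$, the total factor incurred is at most $(CD^{d+2}/r)^n\sL^{-\Delta}$. Since $n\le2\Delta$, this proves \eqref{e:contract} if the exponent in $D$ is small and $\sL$ is large.

\subsubsection{Definition of $K_+$}

Let $I_+=e^{-V_+}$. In $\theta Z$, for each block $b$ outside $X$ and each component $Y$ of $X$, substitute
\begin{align*}
\theta I(b)&=I_+(b)+[\theta I(b)-I(b)]+[I(b)-I_+(b)]+\sum_{i,\pm}[\pm I_+(b)P_i(b)],\\
\theta K(Y)&=\sum_{b\subset Y}\big[\,|Y|^{-1}\theta K(Y)\big].
\end{align*}
We call the bracketed expressions \emph{terms} of types 1--4, in order. Their \emph{supports} are $b,b,b,Y$, and their \emph{anchors} are $b,b,b\mp Re_i,b$. The \emph{hull} of a term consists of $B^*$, where $B$ contains the anchor, together with the next-scale blocks that meet the support. A support $Y$ gives a connected hull with at most $C(1+|Y|/\sL)$ blocks.

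Expansion produces a sum over families of terms whose supports are disjoint and whose type 4 supports do not touch. For a connected next-scale region $X_+$, let
\begin{equation}\label{e:Kplus}
K_+(X_+)=\sum I_+(X_+\setminus\text{supports})\;\Ex\prod(\text{terms}),
\end{equation}
where the sum is over families whose hulls have union $X_+$. By the finite range of $\Sigma_+$, the form $\Ex\theta Z$ then has the representation \eqref{e:IK}. By (S1), $K_+$ is a remainder.

\subsubsection{Estimate of $K_+$}

Let $\omega'=\omega+\eta|\hat z|$. Let $[\zeta]_b$ be the maximum of $R^{|\beta|+d/2-1}|\nabla^\beta\zeta_x|$ over the sites and orders in the variables of $b$. For type 1 we differentiate $I(b,\Phi+t\zeta)$ in $t$, and for type 2 we differentiate $e^{-(V+tW)(b)}$. By \eqref{e:I}, the terms of types 1, 2, 3 have norm $\|\cdot\|_{b,\phi,1/2}$ at most $C_M\omega'(1+[\zeta]_b)$, $C_M\epsilon$, $C_M\epsilon$ respectively, times
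\[
\sup_{0\le t\le1}e^{(S_b/2-m_b)(\phi+t\zeta)}\le e^{S_b(\phi+\zeta)-m_b(\phi)}\,e^{S_b(\zeta)+m_b(\zeta)}.
\]
Type 4 is bounded by (N3) and the definition of $\|K\|$. If $X$ is the union of the supports, Lemma~\ref{lem:G} bounds the product of all exponential factors by $e^{G_X(\phi+\zeta)-m_X(\phi)}e^{S_X(\zeta)+m_X(\zeta)}$.

We separate $e^{G_X}$ by the Cauchy--Schwarz inequality and use \eqref{e:G}. For the other $\zeta$-dependent factors, we divide the blocks into $(3\sL)^d$ periodic classes. The factors within a class are independent. For small $\eta$, H\"older's inequality gives a factor $2$ per block and a factor $C_\sL$ per term of type 1.

To the factor $I_+$ we apply \eqref{e:I} at the next scale. For $b\subset B\cap X$ we use instead
\[
m_b\ge2\sL^{-d}|\phi_c|/h_+\ge\sL^{-d}\big(2m_B^+-C-\tfrac12S_B^+\big).
\]
Altogether, each summand of \eqref{e:Kplus} has norm $\|\cdot\|^+_{X_+,\phi}$ at most
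\begin{equation}\label{e:family}
C_M^{|X_+|}\;e^{G^+_{X_+}-m^+_{X_+}}\;e^{-m^+_{X_+}-S^+_{X_+}/2}\prod_{\text{terms}}(\text{size}).
\end{equation}
The size is $C_{M,\sL}\omega'$ for type 1, $C_M\epsilon$ for types 2 and 3, and $\epsilon(C/A)^{|Y|}$ for type 4.

By the bound on hulls, for large $\sL$ the factor $(eAC_M)^{|X_+|}$ can be absorbed by multiplying each size by $C_M'2^{|\text{support}|}$. There are $\sL^d|X_+|$ possible anchors. We now bound the contributions to $\|K_+\|^+$.

Families with at least two terms contribute at most
\[
e^{-|X_+|}\sum_{n\ge2}\frac1{n!}\big(C_{M,\sL}|X_+|(\epsilon+\omega')\big)^n\le C_{M,\sL}(\epsilon+\omega')^2 .
\]
Single terms of type 1 contribute at most $C_{M,\sL}\omega'$. Single terms of type 4 with $|Y|>D$ contribute at most $C_M\sL^d2^{-D}\epsilon$.

Every other single term has $X_+=B^*$, with its anchor in $B$. If some next-scale variable of $B^*$ exceeds $D$ at $\phi$, the third factor in \eqref{e:family} is at most $Ce^{-cD}$, and these terms contribute at most $C_M\sL^de^{-cD}\epsilon$. Otherwise we write their sum as
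\[
I_+(B^*)\sum_{b\subset B}\Big(E_b+\big(e^{W(b)}-1-W(b)\big)+\sum_{\text{small }Y\supset b}\frac{e^{W(Y)}-1}{|Y|}e^{V(Y)}\,\Ex\theta K(Y)\Big).
\]
By \eqref{e:I}, (N1) and \eqref{e:contract}, this contributes at most $C_M\sL^{9/20-d/3}\epsilon+C_M\sL^d\epsilon^2$. We take $\sL$ large and then $\epsilon,\omega'$ small, and obtain \eqref{e:step}.\qed

\subsection{Iteration}

Given small real $z$, let $V_0$ have polynomial $U_0$ and gradient coefficients $z$, and let $K_0=0$. We subtract the symbol of the gradient term from $\mu$ before applying Lemma~\ref{lem:frd}, so that \eqref{e:ZH} is unchanged. Iteration of Proposition~\ref{prop:step} gives a \emph{flow} $(V_j,K_j)$.

The construction is local, so $V_j$ does not depend on $N\ge9R_j$. It involves only finite sums, products, linear algebra, and Gaussian integrals that are uniformly integrable by \eqref{e:G}. Hence $V_j$ is holomorphic in $(g,\nu)$, continuous in $(g,\nu,z)$, and real for real parameters.

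\section{Laplace method}\label{sec:laplace}

In this section we suppose that the flow has reached a scale at which $\hat U$ is $(M,q)$-stable and
\begin{equation}\label{e:delta}
\|K\|+\omega+|\hat z|\le\delta,
\end{equation}
with $\delta$ small depending on $M$. Let $n=\vol/R^d$ be the number of blocks. The field $H$ couples only to the constant mode $\Xi$, whose boson component we call $\xi$. Convolution with $\Gamma_R$ multiplies the Laplace transform in this mode by $e^{H^2\vol\Gamma_R(0)}$. Therefore
\begin{equation}\label{e:zero}
\cZ(H)=e^{-H^2\vol\Gamma_R(0)}\int D\Xi\;e^{H\vol(\xi+\bar\xi)}\,\Ex_{\Sigma_R}Z(\Xi+\zeta).
\end{equation}

\subsection{Finite volume}

\begin{lemma}\label{lem:finite}
We have $\chi_N=\vol h^2\big(\int_0^\infty e^{-n\hat U(t)}dt+O_{M,n}(\delta)\big)$.
\end{lemma}

\begin{proof}
The coefficient of $H^2$ in \eqref{e:zero} gives $\chi_N=\vol\int D\Xi\,|\xi|^2\,\Ex_{\Sigma_R}\theta Z-\Gamma_R(0)$, and $|\Gamma_R(0)|\le C\omega^2R^dh^2$. By \eqref{e:G} and the bounds on terms of types 1 and 4, at a constant field the form $\Ex_{\Sigma_R}\theta Z-I(\Lambda)$ has norm at most $C_{M,n}\delta e^{-|\xi|/h}$, with $r=\frac12$. Finally,
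\[
\int D\Xi\,|\xi|^2e^{-\vol U(\tau)}=\int_0^\infty t\,\vol U'(t)e^{-\vol U(t)}dt=\int_0^\infty e^{-\vol U(t)}dt.\qedhere
\]
\end{proof}

\subsection{Upper bound}

Let $\hat H=2R^dhH$, and let $\cW(\varphi)=\hat U(\varphi_1^2+\varphi_2^2)-\hat H\varphi_1$ for $\varphi\in\mathbb C^2$.

\begin{lemma}\label{lem:upper}
Let $|\hat H|\le\frac12$, $y\in[-\frac14,\frac14]$ and $\cP\ge-1$. If $-\Re\cW(\varphi_1+iy,\varphi_2)\le\cP$ for all $\varphi\in\R^2$, then
\begin{equation}
|\cZ(H)|\le C(\omega\delta)^{-2}\,e^{n(\cP+C_M\delta)} .
\end{equation}
\end{lemma}

\begin{proof}
The prefactor in \eqref{e:zero} is at most $e^{Cn\omega^2}$. Shift the contour of $\Re\xi$ by $iyh$. The norms provide the analyticity and decay needed for this. Since $\sum_x\zeta_x=0$, the source can be distributed over sites as $R^{-d}\hat H(\Re\phi_x/h+iy)$, with $\phi=\xi+\zeta$. We bound the fermion integrals as in (N3), and give the constant fermions weight $\omega$ at a cost $(\omega h)^{-2}$.

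Fix $X$ in \eqref{e:IK}, and let $t=|\phi_x/h|^2$. A site $x\in b$ outside $X$ contributes at most
\[
\exp R^{-d}\Big(-\Re\cW+C_M\delta\big(1+S_b+\textstyle\sum_i|\hat u_i|t^i\big)\Big).
\]
By stability, $\Re\cW\ge c_M(t+\sum|\hat u_i|t^i)-C_M$ on the contour. We use this bound for a fraction $C_M\delta$ of $\cW$, and the hypothesis for the rest. The block $b$ then contributes at most $\exp(\cP+C_M\delta(1+S_b)-\delta m_b)$. A component $Y$ of $X$, with its share of the source, contributes at most $\delta(C/A)^{|Y|}e^{2G_Y-m_Y/2}$.

The forms $G_Y$ and $S_b$ do not depend on $\xi$. One factor $e^{-\delta m_b}$ bounds the $\xi$-integral by $C(h/\delta)^2$, and \eqref{e:G} bounds the $\zeta$-integral. Since $\cP\ge-1$, the remaining sum over $X$ is at most $e^{n(\cP+C_M\delta)}$ times $\prod_Y(1+\delta(C/A)^{|Y|})\le e^{n\delta}$.
\end{proof}

\subsection{Lower bound}

The next proposition is our main tool for the dense phase.

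\begin{prop}\label{prop:landau}
Let $q\in\{2,3\}$. Let $\hat f$ be a real $(M,q)$-stable polynomial with a minimiser $t_*$ on $[0,\infty)$ that is sufficiently small depending on $M$. Let $g,\nu$ be real, $\varrho>0$, and $R^dh\ge1$. Suppose that, for every complex $r$ with $|r|\le\frac18$, the flow from $(g,\nu+r\varrho)$ reaches the given scale, is $(M,q)$-stable there, and obeys \eqref{e:delta}. Suppose also that the coefficients of $\hat U(t)-\hat f(t)-rt$ are at most $\delta$. Then, for allowed $\kappa$,
\begin{equation}\label{e:two}
-C_M\delta^{1/2}-C_{M,\lambda,\kappa}R^{d\kappa}\delta^{(1-\kappa)/2}\le R^dF(g,\nu)+\hat f(t_*)\le C_M\delta .
\end{equation}
\end{prop}

\begin{proof}
By stability, the minima relevant to Lemma~\ref{lem:upper} are attained in a bounded set. We may therefore replace $\hat U$ by $\hat f(t)+rt$ in $\cW$, with an error $C_M\delta$. The upper bound follows from $H^2\vol\chi_N\le\cZ(H)$, by letting $N\to\infty$ and then $H\downarrow0$.

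For the lower bound, let $\varphi_*=t_*^{1/2}$. For $|w|\le1$, define
\begin{equation}
r_w=\frac{1-w}{16},\qquad\varphi_w=\varphi_*\big(1-(1-w)^2\big),\qquad\hat H_w=2\varphi_w\big(\hat f'(\varphi_w^2)+r_w\big).
\end{equation}
Then $(\varphi_w,0)$ is a critical point of the corresponding $\cW_w$. The function $\cP(w)=-\cW_w(\varphi_w,0)$ is a polynomial, and
\[
\cP(0)=0,\qquad\cP(1)=-\hat f(t_*),\qquad\hat H_0=\hat H_1=0 .
\]
For small $t_*$ we have $|\varphi_w|\le\frac14$, $|\hat H_w|\le\frac12$ and $|\cP(w)|\le1$.

We claim that for $|w|=1$ the critical point minimises $\Re\cW_w$ on $(\varphi_w,0)+\R^2$. For $v\in\R^2$,
\[
\cW_w(\varphi_w+v_1,v_2)-\cW_w(\varphi_w,0)=\mathcal B(\varphi_w,v)+r_w|v|^2,
\]
where $\mathcal B(\varphi,v)=\hat f((\varphi+v_1)^2+v_2^2)-\hat f(\varphi^2)-2\varphi\hat f'(\varphi^2)v_1$. For $|v|\ge C_M$, stability gives $\Re\mathcal B\ge0$. For the remaining $v$, we have $\mathcal B(\varphi_*,v)\ge0$ and
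\[
|\mathcal B(\varphi_w,v)-\mathcal B(\varphi_*,v)|\le C_M\varphi_*|1-w|^2|v|^2 .
\]
On the circle, $\Re r_w=|1-w|^2/32$. The claim follows when $t_*$ is small.

Let $\cZ_w$ denote \eqref{e:ZH} at $\nu+r_w\varrho$ and $\hat H_w$. By Lemma~\ref{lem:upper}, for large $N$,
\[
\Re\cP(w)+C_M\delta-n^{-1}\log|\cZ_w|\ge0\qquad(|w|=1).
\]
The function $\cZ_w$ is holomorphic, and it equals $1$ at $w=0$ because the field vanishes there. By Jensen's formula, the mean of the left-hand side over the circle is at most $C_M\delta$. It is therefore at most $C_M\delta^{1/2}$ at some point with $|1-w|\le\delta^{1/2}$. At that point $\Re r_w\ge0$ and $|\hat H_w|\le C_M\delta^{1/2}$. By positivity, at the real parameters $\nu$ and $\hat H=C_M\delta^{1/2}$,
\[
\cZ(H)\ge\exp\big(n(\cP(1)-C_M\delta^{1/2})\big).
\]
Lemma~\ref{lem:upper} also gives $\cZ(2H)\le\exp(n(\cP(1)+C_M\delta^{1/2}))$. Hence at least half of $\cZ(H)$ comes from $m\le C_M\delta^{1/2}n$. Since $H\le1$, Lemma~\ref{lem:join} with $\vartheta=C_M\delta^{1/2}R^{-d}$ completes the proof.
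\end{proof}

We will use \eqref{e:two} with $\delta=O(R^{1-d/3})$, and for $d\ge5$ with $\delta=O(R^{1-d/4})$. Under \eqref{e:C}, its errors then vanish as $R\to\infty$, for a suitable allowed $\kappa$. For $d\ge13$, this is because $(d-4)(d-1)>8d$. This is the only use of \eqref{e:C}.

\section{Proof of Theorems~\ref{thm:torus}--\ref{thm:boundary}}\label{sec:proofs}

\subsection{Tuning the flow}

We start from $h_0=k_0=\lambda^{-1/6}$, so that $\hat u_3=1$ and $\omega_0=\eta_0=\lambda^{1/6}$. We take $q=3$ for $j<j_0$ and $q=2$ for $j\ge j_0$. Here $j_0=\infty$, except in Section~\ref{sec:second}, where $d\ge5$. In both cases $k_j\le h_j$, and $\sum\eta_j^2$ is small. We use the domains
\begin{align*}
q=3:&\quad|\hat u_1|,|\hat u_2|\le1,\quad|\hat u_3-1|\le\tfrac13,\\
q=2:&\quad|\hat u_1|,|\hat u_2|\le1,\quad\Re\hat u_2\ge\tfrac14\gamma_0,\quad|\hat u_3|\le\min(2,2\Re\hat u_3).
\end{align*}
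Each consists of $(M,q)$-stable polynomials for some $M$. We first fix $\sL$ for $q=3$, then the constant $\gamma_0>0$ of Section~\ref{sec:second}, then $\sL$ for $q=2$, and finally we take $\lambda$ small.

A flow is \emph{controlled} while it stays in these domains and $|\hat z_j|\le\omega_j/\eta_0$. Since $\omega_{j+1}/\omega_j\ge\sL^{1-d/3}$, induction using \eqref{e:step} gives $\|K_j\|\le\epsilon_j:=C_*\omega_j$ for a controlled flow, with $C_*$ independent of $\lambda$. The vector $x_j$ of dimensionless coefficients obeys
\begin{equation}\label{e:flow}
x_{j+1}=\mathsf A_j(x_j+e_j),\qquad|e_j|\le C\epsilon_j .
\end{equation}
The matrix $\mathsf A_j$ is diagonal, with entries $\sL^{d(1-i/q)}$ for $\hat u_i$ and $\sL^{12/5-|\beta|-|\beta'|}$ for $\hat z_{\beta\beta'}$.

We call a coordinate \emph{fast} at step $j$ if its entry exceeds $\omega_{j+1}/\omega_j$. For large $\sL$, the entries for $\hat z$ differ from this ratio by a factor of at least $2$. Each $\hat z$ coordinate is fast on an initial interval of steps, which may be empty or infinite.

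To \emph{tune} a set of coordinates, we proceed as follows. Each $e_j$ is continuous on the closed set of real $x_0$ whose flow is controlled up to $j$. Extend it continuously to all real $x_0$, with the same bound. For each coordinate $i$ to be tuned, impose
\begin{equation}\label{e:tune}
x_0^i=-\sum_{l:\ i\text{ fast at }l}(\mathsf A^i_0\cdots\mathsf A^i_{l-1})^{-1}e_l^i(x_0).
\end{equation}
The series converges uniformly, so Brouwer's theorem gives a solution. For the resulting solution of \eqref{e:flow}, summation of geometric series gives $|x^i_j|\le C\epsilon_j$ for every tuned coordinate. As long as the other coordinates stay in the domain, this solution is the true flow and is controlled.

With $j_0=\infty$, we tune $\hat u_1,\hat u_2$ and $\hat z$. The remaining coordinate is $\hat u_{3,j}=1+O(\epsilon_0)$, and it converges with error $O(\epsilon_j)$. The flow is therefore controlled for all $j$. Its initial condition defines $(g_*,\nu_*,z_*)$.

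\subsection{Scaling variables}

\begin{lemma}\label{lem:pert}
(i) There are constants as in Theorem~\ref{thm:torus} with the following property. For complex $(g,\nu)$ with $|\tn|R_j^dh_j^2\le\frac14$ and $|\tg|R_j^dh_j^4\le\frac14$, the flow from $(g,\nu,z_*)$ with $q=3$ is controlled up to $j$. Moreover, $\hat z_j$ and the coefficients of $\hat U_j(t)-R_j^df(ah_j^2t)$ are $O(\epsilon_j)$.

\smallskip\noindent(ii) Consider a real flow, controlled up to $j$, in which $\hat u_1$ and $\hat z$ are tuned. Suppose that $|\hat u_2|\le\frac12$ throughout, and that $\hat u_2\ge\frac13\gamma_0$ when $q=2$. If $s/(R_j^dh_j^2)$ is added to $\nu$, with $s$ complex and $|s|\le\frac12$, the flow stays controlled up to $j$. Up to errors $O(\epsilon_j)$, the only change in $x_j$ is that $\alpha_js$ is added to $\hat u_1$. Here $\alpha_j$ is real, $\alpha_0=1$, and $\alpha_{l+1}-\alpha_l=O(\epsilon_l)$.
\end{lemma}

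\begin{proof}
(i) Let $t=(t_1,t_2)$ be the change in the initial values of $(\hat u_1,\hat u_2)$, and let $\Pi_j=R_j^{d/3}$. By \eqref{e:flow}, the changes at scale $j$ are
\begin{equation}\label{e:change}
\Pi_j^2\Big(t_1+\sum_{l<j}\Pi_l^{-2}\big(e^1_l(t)-e^1_l(0)\big)\Big),\qquad
\Pi_j\Big(t_2+\sum_{l<j}\Pi_l^{-1}\big(e^2_l(t)-e^2_l(0)\big)\Big).
\end{equation}
Write the linear part of the first as $\alpha_j\Pi_j^2(t_1-b_jt_2)$, and let
\[
\cD_j=\big\{|t_2|\le\tfrac12\Pi_j^{-1},\ |t_1-b_jt_2|\le\tfrac12\Pi_j^{-2}\big\}.
\]
We show by induction that the flow is controlled up to $j$ on $\cD_j$. For $l<j$, the function $e_l$ is holomorphic and $O(\epsilon_l)$ on $\cD_l$. Cauchy's estimates give $\alpha_{l+1}-\alpha_l=O(\epsilon_l)$ and $b_{l+1}-b_l=O(\epsilon_l/\Pi_l)$. Hence $\cD_j\subset(\Pi_l/\Pi_j)\cD_l$. On $\cD_j$, the Taylor remainders of $e_l$ of orders $1$ and $2$ are therefore $O(\epsilon_l\Pi_l/\Pi_j)$ and $O(\epsilon_l\Pi_l^2/\Pi_j^2)$.

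Thus both changes in \eqref{e:change} are at most $\frac12+O(\epsilon_0)$. Since $\epsilon_l\Pi_l$ is proportional to $R_l$, the other coordinates change by at most
\[
C\sum_{l<j}\epsilon_l(\Pi_l/\Pi_j)(R_j/R_l)^{2/5}\le C\epsilon_j .
\]
This advances the induction.

Let $t_1'=t_1-b_\infty t_2$, where $b_\infty=\lim b_j$. The set $\cD_j'=\{|t_2|\le\frac13\Pi_j^{-1},\,|t_1'|\le\frac13\Pi_j^{-2}\}$ lies in $\cD_j$. Give $t_1'$ degree $2$ and $t_2$ degree $1$. On $\cD_j'$, the terms of $e_l$ of degree at least $n$ sum to $O(\epsilon_l(\Pi_l/\Pi_j)^n)$. In \eqref{e:change}, we keep the terms of degree at most $2$ and $1$ respectively, and extend the sums to all $l$. Up to $O(\epsilon_j)$, this gives
\[
\hat u_{1,j}=\Pi_j^2\big(at_1'+c't_2^2\big),\qquad\hat u_{2,j}=\Pi_j\,c''t_2,
\]
with $a,c''=1+O(\epsilon_0)$ and $c'=O(\epsilon_0)$. The first expression has no term linear in $t_2$, by the choice of $b_\infty$. Together with the convergence of $\hat u_3$, this is the claim in the original units.

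\smallskip\noindent(ii) We use the same induction with $t_2=0$, on the discs $|s|\le\frac12$. In each step, the entry of $\mathsf A_j$ for $\hat u_1$ exceeds all others by a factor of at least $\sL^{d/3}$, while $\epsilon_l/\epsilon_{l+1}\le\sL^{d/3-1}$. The changes in the other coordinates, and the nonlinear part of the change in $\hat u_1$, are therefore $O(\epsilon_j)$.
\end{proof}

\subsection{The tricritical point}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Choose $j$ so that $N/R_j$ is bounded, but large enough that Lemma~\ref{lem:pert}(i) applies throughout the window. Since $\epsilon_j\to0$, Lemma~\ref{lem:finite} gives $\chi_N\sim\vol\int_0^\infty e^{-\vol f(at)}dt$. The formula for $\Ex L$ follows, because $\log\chi_N$ is convex in $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:landau}]
Let $j$ be the last scale at which $|\tn|R_j^dh_j^2$ and $|\tg|R_j^dh_j^4$ are both below a fixed small constant. Then $R_j^{-d}\asymp|\tg|^3+|\tn|^{3/2}$. By Lemma~\ref{lem:pert}(i), Proposition~\ref{prop:landau} applies with
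\[
\hat f(t)=R_j^df(ah_j^2t),\qquad\varrho=(aR_j^dh_j^2)^{-1},\qquad\delta=C\epsilon_j=O(R_j^{1-d/3}).
\]
This gives \eqref{e:landau}. The statement about $\rho$ follows because the derivatives of convergent convex functions converge wherever the limit is differentiable. Finally, $F(g_*,\nu_*)=0$ by continuity, while $F(g_*,\nu)>0$ for $\nu<\nu_*$. By Proposition~\ref{prop:F}, $\nu_*=\nu_c(g_*)$.
\end{proof}

\subsection{The phase boundary}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}(i),(iii)]
Let $s_0=0$ if $\tg>0$, and $s_0=a_2^2/4a_3$ if $\tg<0$. Fix $s$ and let $\tn=s\tg^2$. If $s<s_0$, then \eqref{e:landau} gives $F>0$ for small $\tg$, so $\nu<\nu_c(g)$.

Let $s>s_0$, and choose $j$ as in the previous proof. For small $\tg$, the real polynomial $\hat U_j$ obeys
\begin{equation}\label{e:dilute}
c\le\hat u_1\le1,\qquad\hat U(t)\ge c\sum_i|\hat u_i|t^i\quad(t\ge0),
\end{equation}
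with $c>0$ independent of $\tg$. We continue the flow with $q=1$, and with $M$ and $\sL$ chosen in terms of $c$, up to the last scale with $R\le R_j^{3/2}$. Since $d\ge5$, \eqref{e:scales} shows that throughout this range
\[
h/k\ge R_j^{7/15-2/5}\ge1,\qquad\eta\le R_j^{-1/10},\qquad\omega\le R_j^{-1/6}.
\]
Now $\omega$ and $\eta$ increase geometrically, and every coordinate of $\hat z$ contracts. By induction using Proposition~\ref{prop:step}, $\|K\|$ and $\hat z$ remain $O(\omega)$. The coefficients $u_2,u_3$ do not change, and the total relative change of $u_1$ is $o(1)$ as $\tg\to0$. Thus \eqref{e:dilute} persists, up to a factor $2$, and supplies the stability needed for the induction.

At the last scale, Lemma~\ref{lem:upper} gives $F=O(R_j^{-3d/2})=O(|\tg|^{9/2})$. By Proposition~\ref{prop:F}, $\nu_c(g)\le\nu+O(|\tg|^{9/4})$. Since $s$ can be arbitrarily close to $s_0$, this proves (i).

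By (i) and Theorem~\ref{thm:landau}, the inner limit in \eqref{e:jump} equals $\big(a_2+(\frac14a_2^2+3a_3s)^{1/2}\big)/3a_3$. This proves (iii).
\end{proof}

\subsection{The second-order curve}\label{sec:second}

Let $\Psi(s,\gamma)=\int_0^\infty e^{-9^d(st+\gamma t^2+t^3)}dt$. Choose $\gamma_1\in(0,\frac14]$ such that
\begin{equation}\label{e:Psi}
\Psi(\tfrac18,\gamma)<\Psi(0,\gamma')<\Psi(-\tfrac18,\gamma)\qquad(|\gamma|,|\gamma'|\le\gamma_1).
\end{equation}
Set $\gamma_0=\frac13\gamma_1\sL^{-d/3}$, with the value of $\sL$ used for $q=3$.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}(ii)]
Fix a small $\tg>0$. Let $j_0$ be the first scale at which $\gamma_j':=\tg R_j^dh_j^4$ is at least $\gamma_0$. With $g$ fixed, we tune $\hat u_1$ and $\hat z$ by \eqref{e:tune}, and call the resulting initial values $\nu',z'$. We must show that $\hat u_2$ stays in the domain. Since $z'$ may differ from $z_*$, we compare the two flows through the susceptibility, which does not depend on $z$.

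Suppose that $j\le j_0$, and that the new flow is controlled with $|\hat u_2|\le\gamma_1$ up to $j$. Let $N=9R_j$ and $\varrho=(R_j^dh_j^2)^{-1}$, and let $\nu''$ be the value of $\nu$ with $\tn=0$. Lemmas~\ref{lem:finite} and \ref{lem:pert} give, for $|s|\le\frac14$,
\[
\frac{\chi_N(g,\nu'+s\varrho)}{\vol h_j^2}=\Psi(s,\hat u_{2,j})+O(\epsilon_0),\qquad
\frac{\chi_N(g,\nu''+s\varrho)}{\vol h_j^2}=\Psi(s,\gamma_j')+O(\epsilon_0).
\]
By \eqref{e:Psi} and monotonicity in $\nu$, we have $|\nu'-\nu''|\le\varrho/8$. If $\Psi(\cdot+s',\gamma)=\Psi(\cdot,\gamma')$ on an interval, then $\gamma=\gamma'$ by uniqueness of Laplace transforms. By compactness, it follows that $|\hat u_{2,j}-\gamma_j'|\le\frac12\gamma_0$ for small $\lambda$.

For $j<j_0$ this gives $|\hat u_{2,j+1}|\le\gamma_1$, which advances the induction. For $j=j_0$ it gives $\frac12\gamma_0\le\hat u_{2,j_0}\le\gamma_1$. After $j_0$, the coefficient $u_3$ is constant, and $\hat u_2$ changes by $O(\epsilon_0)$ in total. The flow is therefore controlled for all $j$.

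In the rest of the proof, error terms may depend on $g$. Up to errors $O(\epsilon_j)=O(R_j^{1-d/4})$, we have $\hat u_{3,j}=0$, $\hat u_{2,j}=\gamma$ and $\alpha_j=\alpha$, for limits $\gamma,\alpha\asymp1$. By Lemma~\ref{lem:pert}(ii), Proposition~\ref{prop:landau} applies with $\hat f(t)=st+\gamma t^2$ whenever $s=\alpha(\nu-\nu')R_j^dh_j^2$ is below a fixed small constant in modulus. We choose the last such $j$. Since $R_j^dh_j^4$ is constant for $j\ge j_0$,
\[
F(g,\nu)\sim\frac{\alpha^2R_{j_0}^dh_{j_0}^4}{4\gamma}\,(\nu'-\nu)^2\qquad(\nu\uparrow\nu').
\]
By continuity $F(g,\nu')=0$, so $\nu'=\nu_c(g)$. Convexity gives the formula for $\rho$, with $B(g)=\alpha^2\gamma'_{j_0}/(2\gamma\tg)\asymp1/\tg$.
\end{proof}

\end{document}
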